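\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fm}{\mathfrak{m}}

\begin{document}

\title[Commuting triples with a $5$-regular member]{Commuting triples of matrices with a $5$-regular member are smoothable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
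A square matrix is $r$-regular if each of its eigenspaces has dimension at most $r$. A commuting triple of matrices with an $r$-regular member is known to be a limit of simultaneously diagonalizable triples when $r\le 3$. We prove this for $r=4$ and $r=5$, for matrices of every size, in characteristic $0$. The Jacobi identity gives a lower bound for the dimension of a smallest family of counterexamples, and a study of the centralizer of a general member of the family gives an incompatible upper bound. We obtain the same conclusion whenever the underlying space is generated by two vectors under two of the three matrices.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix an algebraically closed field $K$ of characteristic $0$. The \textbf{variety of commuting triples} is
\[
 C(n)=\{(X,Y,Z)\in \mathrm{M}_n(K)^3 \mid [X,Y]=[X,Z]=[Y,Z]=0\}.
\]
The closure of the set of simultaneously diagonalizable triples is an irreducible component $P(n)$ of dimension $n^2+2n$ \cite{GS}. A triple is \textbf{smoothable} if it lies in $P(n)$; over $\mathbb{C}$, this says that arbitrarily small perturbations make it simultaneously diagonalizable. Every commuting \emph{pair} has the analogous property \cite{MT,Ge}. For triples this is true when $n\le 10$ \cite{S3}, but it fails when $n\ge 29$; see \cite{Gu,HO} and the account in \cite{JS}. One therefore asks for conditions, independent of $n$, that force a triple to be smoothable.

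The classical conditions of this kind involve just one of the matrices. Call $X$ \textbf{$r$-regular} if each of its eigenspaces has dimension at most $r$, or equivalently if $K^n$ is generated by $r$ vectors over $K[X]$. The problem is to decide for which $r$ the following is true:
\begin{equation}\label{eq:problem}
 \text{every commuting triple $(X,Y,Z)$ with $X$ $r$-regular is smoothable.}
\end{equation}
For $r=1$ the matrices $Y$ and $Z$ are polynomials in $X$, and (\ref{eq:problem}) is immediate. The case $r=2$ is due to Neubauer and Sethuraman \cite{NS}, and the case $r=3$ to \v{S}ivic \cite{S2}. Guralnick's construction \cite{Gu} shows that (\ref{eq:problem}) fails for $r=16$. To our knowledge, the case $r=4$ has remained open.

This paper proves (\ref{eq:problem}) for $r=4$ and $r=5$ (Theorem \ref{thm:main}). It also shows that a triple is smoothable whenever $K^n$ is generated by two vectors over $K[X,Y]$ (Theorem \ref{thm:two}); here the eigenspaces may be arbitrarily large. We do not find the largest $r$ for which (\ref{eq:problem}) holds.

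No deformation is constructed explicitly. A counterexample of least size would lie on a component $\cC$ of $C(n)$ consisting of nilpotent triples and their scalar translates, and we estimate the number
\[
 \delta=\dim P(n)-\dim\cC
\]
from both sides. Section \ref{sec:jacobi} gives the upper estimate. When one row is adjoined to a commuting triple, the Jacobi identity makes almost a third of the new equations redundant, and it follows that $\delta$ is at most about twice the dimension of the common kernel. Nothing about regularity is assumed in this step.

The lower estimates occupy Sections \ref{sec:image}--\ref{sec:five}. We fix $X$ and count the pairs $(Y,Z)$ in three ways: by restricting $Z$ to the image of $X$ (Section \ref{sec:image}), by dividing $Y$ and $Z$ by $X$ (Section \ref{sec:divide}), and by evaluating $Z$ on two general vectors (Section \ref{sec:twovec}). Section \ref{sec:five} shows that these counts cover every Jordan type with at most five blocks. The theorems are deduced in Section \ref{sec:main}. Sections \ref{sec:families} and \ref{sec:centralizer} contain preliminaries.

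Several of the ingredients have precedents. Induction by removing a common eigenvector is the method of Ellingsrud and Lehn \cite{EL} for surfaces. Relations among the entries of commutators that come from the Jacobi identity, and their use in discarding equations, appear in \cite{Hu}. Working with a general Jordan type in a space of commuting nilpotent matrices is standard in this subject \cite{HO,S3}, and the division in Section \ref{sec:divide} extends a device used for jets of commuting pairs in \cite{SS}.

\section{Nilpotent families}\label{sec:families}

A commuting triple makes $M=K^n$ a module over $K[x,y,z]$, and we apply the word smoothable to modules as well. Transposing the triple gives the dual module $M^*$. Duals and direct sums of smoothable modules are smoothable. If $M$ is cyclic over $K[X,Y]$, then $Z$ is a polynomial in $X$ and $Y$, so $M$ is smoothable by \cite{MT}.

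The group $\GL_n$ acts on $C(n)$ by conjugation, and $\GL_3$ acts by linear substitutions in $X,Y,Z$. A \textbf{nilpotent family} of size $n$ is an irreducible closed set $\cN\subseteq C(n)$ that consists of nilpotent triples and is stable under both groups. For example, every irreducible component of the variety of commuting nilpotent triples is a nilpotent family. The \textbf{deficit} of $\cN$ is
\[
 \delta=\delta(\cN)=n^2+2n-3-\dim\cN .
\]
Write $\fm=(x,y,z)$. For a general member of $\cN$ we put
\[
\begin{array}{ll}
 p=\dim M/XM=\dim\ker X, & \\[2pt]
 s=\dim M/(X,Y)M, & s^*=\dim(\ker X\cap\ker Y),\\[2pt]
 a=\dim M/\fm M, & b=\dim(\ker X\cap\ker Y\cap\ker Z).
\end{array}
\]
Thus $a\le s\le p$ and $b\le s^*\le p$. Transposition preserves $\delta$ and $p$, and interchanges $(s,a)$ with $(s^*,b)$. For $1\le j\le p$ define
\[
 \theta(j,p)=2j-1+\min(3,\lfloor p/j\rfloor).
\]
This is nondecreasing in $j$, so it is at most $\theta(p,p)=2p$.

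\begin{lem}\label{lem:sub}
A general member $M$ of $\cN$ has a submodule of codimension one that is generated by at most $a-1+\min(3,\lfloor p/a\rfloor)$ elements.
\end{lem}

\begin{proof}
Choose generators $v_1,\dots,v_a$ of $M$, and let $M_i$ be spanned by $\fm M$ and the $v_j$ with $j\ne i$. Then $M_i$ is generated by $a-1+d_i$ elements, where $d_i=\dim \fm M/\fm M_i$. The space $\fm M/\fm M_i$ is spanned by $Xv_i,Yv_i,Zv_i$, and these vectors vanish in $\fm M/\fm M_j$ for $j\neq i$. Hence $d_i\le 3$, and $\fm M/\fm^2M$ maps onto $\bigoplus_i \fm M/\fm M_i$. Finally,
\[
 \dim \fm M/\fm^2M\le\dim \fm M/X\fm M=\dim\ker(X|_{\fm M})\le p,
\]
so some $d_i$ is at most $p/a$.
\end{proof}

\section{A bound from the Jacobi identity}\label{sec:jacobi}

\begin{prop}\label{prop:jacobi}
Let $\cN$ be a nilpotent family of size $n\ge2$ whose translates by scalar triples form an irreducible component $\cC$ of $C(n)$. Suppose that every $(n-1)$-dimensional quotient of a general member of $\cN$ is smoothable. Then
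\[
 \delta(\cN)<\theta(b,p).
\]
\end{prop}

\begin{proof}
Let $M$ be a general member of $\cN$; it lies on no component other than $\cC$. By Lemma \ref{lem:sub} applied to $M^*$, there is a line $L\subseteq M$ killed by $\fm$ such that the common kernel of $X,Y,Z$ on $M/L$ has dimension
\[
 b'\le b-1+\min(3,\lfloor p/b\rfloor).
\]
Take $L$ as the first coordinate line, and consider the triples
\[
 T_i=\begin{pmatrix} c_i&\xi_i\\ 0&A_i\end{pmatrix}\quad(i=1,2,3),
 \qquad (A_1,A_2,A_3)\in P(n-1),
\]
with arbitrary scalars $c_i$ and rows $\xi_i$. They form an irreducible variety $V$ containing the point $M$, and
\[
 \dim V=(n-1)^2+2(n-1)+3+3(n-1).
\]
Put $B_i=A_i-c_iI$. The $T_i$ commute exactly when the three rows
\[
 E_1=\xi_2B_3-\xi_3B_2,\qquad E_2=\xi_3B_1-\xi_1B_3,\qquad E_3=\xi_1B_2-\xi_2B_1
\]
vanish. Since the $B_i$ commute, the Jacobi identity for $T_1,T_2,T_3$ reads
\[
 E_1B_1+E_2B_2+E_3B_3=0\quad\text{on }V.
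\]
At the point $M$, the matrix obtained by stacking $B_1,B_2,B_3$ has rank $n-1-b'$. On a neighborhood of $M$ we can therefore solve for $n-1-b'$ of the $3(n-1)$ entries of the $E_i$ as linear combinations of the others. By Krull's theorem,
\[
 \dim_M (V\cap C(n))\ \ge\ \dim V-2(n-1)-b'\ =\ n^2+n+1-b'.
\]
Now let the line move in $\mathbb{P}^{n-1}$. The variety of pairs consisting of a commuting triple and a common eigenline has dimension at least $n^2+2n-b'$ at $(M,L)$. Near this point it maps to $\cC$ with fibers of dimension at most $b-1$. Hence $\dim\cC+b-1\ge n^2+2n-b'$. As $\dim\cC=\dim\cN+3$, we get $\delta\le b+b'-1<\theta(b,p)$.
\end{proof}

\section{The centralizer of a general member}\label{sec:centralizer}

The notation of this section is used through Section \ref{sec:five}. Let $\cN$ be a nilpotent family, and let $\lambda=(\lambda_1\ge\dots\ge\lambda_p)$ be the Jordan type of the first matrix of a general member. Fix $X$ of this type, with
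\[
 M=\bigoplus_{i=1}^p K[X]e_i,\qquad \dim K[X]e_i=\lambda_i .
\]
Let $q$ be the number of parts $\lambda_i\ge2$. Let $\fc$ be the centralizer of $X$, let $c=\dim\fc$, and put
\[
 F=\{(Y,Z)\in\fc^2\mid (X,Y,Z)\in\cN\}.
\]
A dense open subset of $\cN$ is a homogeneous bundle with fiber $F$ over the conjugacy class of $X$. The stabilizer $\fc^\times$ is connected, so $F$ is irreducible, and
\begin{equation}\label{eq:delta}
 \delta=2n-3+c-\dim F .
\end{equation}
The set $F$ is stable under linear substitutions in $Y$ and $Z$.

As a $K[X]$-module, $\fc$ is the direct sum of the cyclic modules generated by the $p^2$ maps
\[
 \varphi_{ji}\colon\ e_i\mapsto X^{\max(0,\lambda_j-\lambda_i)}e_j,\qquad e_{i'}\mapsto0\quad(i'\ne i).
\]
In particular $\dim\fc/X\fc=p^2$. The Jacobson radical $\fr$ of $\fc$ is spanned by $X\fc$ and the $\varphi_{ji}$ with $\lambda_j\ne\lambda_i$.

\begin{lem}\label{lem:trace}
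Let $A$ be a nilpotent matrix, and let $B$ commute with $A$. If $A+tB$ lies in the closure of the conjugacy class of $A$ for all $t\in K$, then $B$ lies in the radical of the centralizer of $A$. In particular, $F\subseteq\fr^2$.
\end{lem}

\begin{proof}
The class is open in its closure, so $B$ is tangent to it; say $B=[D,A]$. If $\varphi$ commutes with $A$, then $\Tr(B\varphi)=\Tr([D\varphi,A])=0$. Hence all positive powers of $B\varphi$ have trace $0$, and $B\varphi$ is nilpotent. This proves the first assertion. The second follows because $\cN$ is stable under $\GL_3$.
\end{proof}

An element $Y\in\fr$ induces endomorphisms $Y^+$ of $M/XM$ and $Y^-$ of $\ker X$. We call $(Y^+,Y^-)$ the \textbf{leading part} of $Y$. The matrix $Y^+$ records the constant coefficients of the $\varphi_{ji}$ with $\lambda_j<\lambda_i$, and $Y^-$ records those with $\lambda_j>\lambda_i$. So both are strictly triangular, and together they determine the class of $Y$ modulo $X\fc$.

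Let $\cY$ be the closure of the set of leading parts of the $Y$ with $(Y,Z)\in F$. Let $\widehat{\cY}\subseteq\fr$ be its preimage, and put $\kappa=p^2-\dim\cY$. Then
\begin{equation}\label{eq:Yhat}
 \dim\widehat{\cY}=c-\kappa .
\end{equation}
For general $Y$, let $u_j$ and $u_j^*$ be the numbers of Jordan blocks of size at least $j$ of $Y^+$ and $Y^-$, respectively. Thus $u_1=s$ and $u_1^*=s^*$. A nilpotent conjugacy class meets the strictly triangular matrices in a set of half its dimension \cite[Th.\ 3.3.7]{CG}, and the class of $Y^+$ has dimension $p^2-\sum u_j^2$. The same applies to $Y^-$, whence
\begin{equation}\label{eq:kappa}
 \kappa\ \ge\ \tfrac12\sum_j\bigl(u_j^2+(u_j^*)^2\bigr)\ \ge\ \sum_j u_ju_j^* .
\end{equation}
Since $\sum u_j^2\ge s^2+p-s$, we also have
\begin{equation}\label{eq:kappa2}
 \kappa\ge s^2+p-s\qquad\text{if } s\le s^*.
\end{equation}

\section{Restriction to the image of $X$}\label{sec:image}

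For general $(Y,Z)\in F$ put $U=(X,Y)XM$ and $\sigma=\dim XM/U$. Multiplication by $X$ maps $M/(X,Y)M$ onto $XM/U$. Hence $\sigma\le s$, with equality if $q=p$.

The vectors $f_i=Xe_i$, $1\le i\le q$, span $XM/U$. Go through them in the order $f_q,\dots,f_1$, and keep each one that is independent, modulo $U$, of those already kept. Let $G$ be the set of the $\sigma$ indices kept. If $q\geq 1$ then $1\in G$, because $U$ lies in the span of $X^2M$ and $f_2,\dots,f_q$. Define
\begin{align*}
 \gamma&=\#\{(i,j)\mid i\in G,\ j\in G,\ \lambda_j\ge\lambda_i+2\},\\
 \omega&=\#\{(i,j)\mid i\in G,\ j\notin G,\ \lambda_j\ge\lambda_i\}.
\end{align*}

\begin{prop}\label{prop:image}
We have
\[
 \delta\ \ge\ 2n-3-\sigma(n-p-\sigma)+\gamma+\omega-\zeta,
\]
where $\zeta$ is an integer with $0\le\zeta\le\binom{\sigma}{2}$. Moreover, $\zeta=0$ if $a=s$ or $\omega=0$, and $\zeta\le\max(0,\sigma-1)$ if $a=s-1$.
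\end{prop}

\begin{proof}
Work on a dense open subset of $F$ on which all the invariants above are constant. Fix a general $Y$, and let $F_Y$ be the set of corresponding $Z$. Let $\Lambda$ be the dimension of the set of restrictions $Z|_{XM}$, $Z\in F_Y$.

Two elements of $F_Y$ with the same restriction differ by a $K[Y]$-linear map $M/XM\to\ker X$. Such maps form a space of dimension $\sum u_ju_j^*$, which is at most $\kappa$ by (\ref{eq:kappa}). By (\ref{eq:Yhat}), therefore, $\dim F\le(c-\kappa)+\kappa+\Lambda$, and (\ref{eq:delta}) gives
\[
 \delta\ge 2n-3-\Lambda .
\]

The restriction of $Z$ is determined by the vectors $Zf_i\in\fr f_i$ with $i\in G$, since these $f_i$ generate $XM$ over $K[X,Y]$. The subspace $\fr f_i$ of $XM$ has codimension
\[
 \sum_{j\,:\,\lambda_j\ge\lambda_i}\max(1,\lambda_j-\lambda_i).
\]
By the choice of $G$, its image in $XM/U$ has as basis the $f_j$ with $j\in G$ and $\lambda_j<\lambda_i$. Since $\dim XM=n-p$, it follows that
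\[
 \sum_{i\in G}\dim(\fr f_i\cap U)\le\sigma(n-p-\sigma)-\gamma-\omega .
\]
Let $\zeta$ be the dimension of the set of endomorphisms of $XM/U$ induced by the $Z\in F_Y$. Once this endomorphism is fixed, each $Zf_i$ varies in a coset of $\fr f_i\cap U$. So $\Lambda\le\sigma(n-p-\sigma)-\gamma-\omega+\zeta$, which is the stated inequality.

The induced endomorphisms are strictly triangular, and have rank at most $s-a$, the rank of $Z$ on $M/(X,Y)M$. For $\sigma\geq1$, the strictly triangular matrices of rank at most one form a set of dimension $\sigma-1$. This proves the claims about $\zeta$, except in the case $\omega=0$. In that case $G=\{1,\dots,\sigma\}$, so $U$ is spanned by $X^2M$ and $f_{\sigma+1},\dots,f_q$. This space does not depend on $Y$. Thus $YXM\subseteq U$ at every point of $F$, and by symmetry $ZXM\subseteq U$. Hence $\zeta=0$.
\end{proof}

If $\sigma\le2$, then $\zeta\le\omega$, and we obtain

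\begin{cor}\label{cor:small}
If $\sigma=1$, then $\delta\ge n+p-2$. If $\sigma=2$, then $\delta\ge2p+1$. \qed
\end{cor}

\section{Division by $X$}\label{sec:divide}

Let $n_2=n-p-q$ be the dimension of $X^2M$. Let $d$ be the dimension of the set of pairs of leading parts of the $(Y,Z)\in F$. Clearly
\begin{equation}\label{eq:d}
 d\le2(p^2-\kappa).
\end{equation}

\begin{prop}\label{prop:divide}
Suppose that $p\le5$, and that every nilpotent family of size $m<n$ whose general Jordan type has at most five parts has deficit at least $\min(m-1,6)$. Then
\[
 \delta\ \ge\ p(p-2)-q(q-2)+4p-3-d+\min(n_2,7).
\]
\end{prop}

\begin{proof}
Put $\varepsilon=\min(n_2,7)$. Let $\fc_2$ be the centralizer of $X|_{X^2M}$; its dimension is $c_2=c-p^2-q^2$. We first show that the commuting pairs in $\fc_2$ form a set of dimension at most $c_2+2n_2-\varepsilon$.

Consider the commuting triples of size $n_2$ whose first matrix is conjugate to $X|_{X^2M}$. Each is a direct sum of nilpotent triples, of sizes $m_i$, with scalars added to the second and third matrices. The first matrix of each summand has at most five Jordan blocks. By hypothesis, the $i$-th summand with its two scalars varies in a set of dimension at most $m_i^2+2m_i-\min(m_i,7)$. The direct sum decomposition depends on $n_2^2-\sum m_i^2$ parameters. So these triples form a set of dimension at most $n_2^2+2n_2-\varepsilon$. Subtracting the dimension $n_2^2-c_2$ of the conjugacy class gives the claim.

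Restriction $\fc\to\fc_2$ is surjective, and $X\varphi\mapsto\varphi|_{X^2M}$ is a well-defined surjection $X\fc\to\fc_2$. Since $[X\varphi,X\psi]=X^2[\varphi,\psi]$, the cone
\[
 \Gamma=\{(A,B)\in(X\fc)^2\mid [A,B]=0\}
\]
is the preimage of the set of commuting pairs in $\fc_2$. Hence
\[
 \dim\Gamma\le2(c-p^2)-c_2+2n_2-\varepsilon=c-p^2+q^2+2n_2-\varepsilon .
\]
The points of $F$ with the same leading parts as a given $(Y_0,Z_0)$ have the form $(Y_0+A,Z_0+B)$ with $A,B\in X\fc$. They satisfy $[Y_0+A,Z_0+B]=0$, a system whose quadratic part is $[A,B]$. The projective closure of its solution set therefore meets the hyperplane at infinity inside $\mathbb{P}(\Gamma)$, so that set has dimension at most $\dim\Gamma$. Thus $\dim F\le d+\dim\Gamma$, and (\ref{eq:delta}) finishes the proof.
\end{proof}

\section{Evaluation on two general vectors}\label{sec:twovec}

The preceding estimates are too weak when $p=5$, $s=3$ and $n$ is large. For this case we use the following fact about $K[x]$-modules.

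\begin{lem}\label{lem:lip}
Let $w\in M$, and let $M'\subseteq M$ be a $K[X]$-submodule of codimension $m$. Then
\[
 \dim\Hom_{K[X]}(M,M')\,w\ \ge\ \dim\fc w-m .
\]
\end{lem}

\begin{proof}
After multiplying the $e_i$ by units of $K[X]$ we may write $w=\sum X^{d_i}e_i$. The images of $w$ under all homomorphisms $M\to K[x]/(x^\mu)$ form a submodule of dimension
\[
 g(\mu)=\max_i\,\max(0,\min(\mu,\lambda_i)-d_i).
\]
Note that $g(\mu+1)-g(\mu)$ is $0$ or $1$. If $M'$ has Jordan type $(\mu_1\geq\dots\geq\mu_p\geq0)$, then $\mu_j\le\lambda_j$ and $\sum(\lambda_j-\mu_j)=m$. Hence $\sum g(\mu_j)\ge\sum g(\lambda_j)-m$, as required.
\end{proof}

\begin{prop}\label{prop:twovec}
If $p=5$, $s=3$ and $s^*\ge3$, then $\delta\ge6$.
\end{prop}

\begin{proof}
By (\ref{eq:kappa2}), $\kappa\ge11$. For general $Y$ the Jordan type of $Y^+$ is $(3,1,1)$ or $(2,2,1)$. Let $\cW\subseteq\widehat{\cY}$ be the closure of the set of first coordinates of the points of $F$. For a general $(Y,v_1,v_2)\in\cW\times M^2$ put
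\[
 N=M/(K[X,Y]v_1+K[X,Y]v_2),\qquad \ell=\dim N,\qquad h=\dim\Hom_{K[X,Y]}(N,M).
\]
For both Jordan types $\dim N/XN=1$. So $N$ is isomorphic to $R=K[x]/(x^\ell)$, with $Y$ acting as an element $f\in xR$.

Let $(Y,Z)\in F$ with $Y$ general. Since $(Y+tZ,Z)\in F$ for all $t$, Lemma \ref{lem:trace} puts $Z^+$ in the radical of the centralizer of $Y^+$. For both Jordan types, this radical has $2$-dimensional image in $\End(M/(X,Y)M)$. Once the endomorphism of $M/(X,Y)M$ induced by $Z$ is fixed, each of $Zv_1$ and $Zv_2$ varies in a set of dimension at most $n-3$. These two vectors determine $Z$ up to an element of $\Hom_{K[X,Y]}(N,M)$. Hence
\begin{equation}\label{eq:FW}
 \dim F\le\dim\cW+h+2n-4 .
\end{equation}
\emph{We claim} that
\begin{equation}\label{eq:claim}
 \dim\cW+h\le\dim\widehat{\cY}+6 .
\end{equation}
Given this, (\ref{eq:Yhat}) and (\ref{eq:FW}) yield $\dim F\le c+2n-9$, and so $\delta\ge6$.

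If $\ell=1$, then $h=s^*\le5$ and (\ref{eq:claim}) is clear. Assume $\ell\ge2$. Let $\cI$ be the set of all $(Y,f,\pi,v)$ such that $Y\in\widehat{\cY}$, $f\in xR$, $\pi\colon M\to R$ is a $K[x]$-linear surjection, $v\in\ker X^\ell$, and
\[
 \pi Y=f\pi,\qquad Yv=f(X)v .
\]
We bound $\dim\cI$ from both sides.

For general $(Y,v_1,v_2)\in\cW\times M^2$, the isomorphisms $N\to R$ give an $\ell$-dimensional set of maps $\pi$ killing $v_1$ and $v_2$, and there is an $h$-dimensional space of vectors $v$. For a given $\pi$, the pairs $(v_1,v_2)$ that it kills form a space of dimension $2(n-\ell)$. Forgetting $v_1$ and $v_2$, we find
\begin{equation}\label{eq:lower}
 \dim\cI\ge\dim\cW+2n+\ell+h-2(n-\ell)=\dim\cW+h+3\ell .
\end{equation}

In the other direction, the group $\fc^\times$ has finitely many orbits on $M$ and on $\Hom_{K[x]}(M,R)$, because it can scale every coordinate to a power of $x$. The orbits of $v$ and $\pi$ have dimensions $\dim\fc v$ and $\dim\pi\fc$. Fix $f$, $\pi$, $v$ and the leading part of $Y$. The admissible $Y$, if any, form an affine subspace of a coset of $X\fc$. Its codimension in that coset is the rank of
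\[
 \varphi\mapsto(x\pi\varphi,\ \varphi Xv),\qquad\varphi\in\fc .
\]
The $K[x]$-modules $\pi\fc$ and $\fc v$ need at most five generators, so multiplication by $x$ lowers their dimensions by at most $5$. The first component of our map thus has rank at least $\dim\pi\fc-5$. Its kernel is $\Hom_{K[X]}(M,M')$, where $M'=\ker(x\pi)$ has codimension $\ell-1$. By Lemma \ref{lem:lip} with $w=Xv$, the second component has rank at least $\dim\fc v-5-(\ell-1)$ on this kernel. Since $f$ depends on $\ell-1$ parameters, each pair of orbits contributes to $\cI$ a set of dimension at most
\[
 \dim\widehat{\cY}+10+2(\ell-1).
\]
Comparison with (\ref{eq:lower}) gives $\dim\cW+h\le\dim\widehat{\cY}+8-\ell$, which proves (\ref{eq:claim}).
\end{proof}

\section{Families with at most five Jordan blocks}\label{sec:five}

\begin{prop}\label{prop:five}
Let $\cN$ be a nilpotent family of size $n$ with $p\le5$. Then:
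\begin{enumerate}
\item $\delta\ge\min(n-1,6)$.
\item If $s\ge2$ and $s^*\ge2$, then $\delta\ge\min(\theta(a,p),\theta(b,p))$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on $n$; for $n=1$ we have $\delta=0$ and $s=1$. The induction hypothesis makes Proposition \ref{prop:divide} available. After transposing we may assume $s\le s^*$. If $\sigma=0$, then $X=0$, so $\cN$ is the zero triple and $s=p$. Thus $\sigma\ge1$ whenever $s<p$.

\medskip
\noindent\textbf{Case 1: $s=p\ge2$.} Here $s^*=p$ and $d=0$. Proposition \ref{prop:divide} gives $\delta\ge4p-3+\min(n_2,7)$. This is at least $2p$, which proves (2). It is at least $6$ unless $p=2$ and $n_2=0$, and then $n\le4$ and $\delta\ge5$.

\medskip
\noindent\textbf{Case 2: $s=1$, or $s=2<p$.} If $s=1$ and $n\geq2$, then $\sigma=1$ and $\delta\ge n-1$ by Corollary \ref{cor:small}. If $s=2<p$, then $n\ge4$, and the corollary gives $\delta\ge\min(n+1,7)\ge5\ge\theta(2,p)$.

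\medskip
\noindent\textbf{Case 3: $s=3$, $p=5$.} Proposition \ref{prop:twovec} gives $\delta\ge6=\theta(3,5)$.

\medskip
In the remaining cases $p\in\{4,5\}$ and $s=p-1$. Then $Y^+$ and $Z^+$ have rank at most one, so $a\in\{p-2,p-1\}$. We have $\theta(p-1,p)=2p-2$, and $d\le4(p-1)$ by (\ref{eq:kappa2}) and (\ref{eq:d}). If $q<p$, Proposition \ref{prop:divide} gives
\[
 \delta\ge p(p-2)-(p-1)(p-3)+1=2p-2,
\]
and we are done. So let $q=p$. Then $\sigma=p-1$, the set $G$ omits exactly one index, and $n_2=\sum(\lambda_i-2)$. Propositions \ref{prop:image} and \ref{prop:divide} become
\begin{align}
 \delta&\ge3p-2-(p-3)n_2+\gamma+\omega-\zeta,\qquad \zeta\le p-2,\label{eq:A}\\
 \delta&\ge4p-3-d+\min(n_2,7)\ \ge\ 1+\min(n_2,7).\label{eq:B}
\end{align}

\medskip
\noindent\textbf{Case 4: $s=3$, $p=q=4$.} We need $\delta\ge6$. For $n_2\ge5$ use (\ref{eq:B}). Since $\zeta\leq2$, and $\zeta=0$ when $\omega=0$, we have $\zeta-\omega\le1$; so (\ref{eq:A}) settles $n_2\le3$. It also settles $n_2=4$ if $\gamma\ge1$ or $\omega=0$. Suppose then that $n_2=4$ and $\gamma=0$. As $Y^+\ne0$, the parts of $\lambda$ are not all equal, so $\lambda_1\ge4$. Since $1\in G$, no index in $G$ has $\lambda_i=2$. This forces $\lambda=(4,3,3,2)$ and $G=\{1,2,3\}$, and then $\omega=0$.

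\medskip
\noindent\textbf{Case 5: $s=4$, $p=q=5$.} If $s^*=5$, then $Y^-=Z^-=0$, so $d\le8$ and $\delta\ge9$ by (\ref{eq:B}). Assume $s^*=4$. Then $a,b\in\{3,4\}$. We must show that $\delta\ge8$ if $a=b=4$, and that $\delta\ge6$ otherwise.

Among the $e_i$ that occur in the image line of a general $Y^+$, take one with $\lambda_i$ largest, and let $k$ be the number of parts of $\lambda$ greater than this one. Then $1\le k\le4$ and $\lambda_k>\lambda_{k+1}$. Every $Y^+$ and $Z^+$ is a map from the span of $e_1,\dots,e_k$ to the span of $e_{k+1},\dots,e_5$, extended by zero. The index $j$ omitted from $G$ has $\lambda_j=\lambda_{k+1}$.

All linear combinations of $Y^+$ and $Z^+$ have rank at most one. So either they have a common image line, and $a=4$; or they have a common kernel and distinct image lines, and $a=3$, $k\le3$. Counting parameters, the pairs $(Y^+,Z^+)$ lie in an irreducible set of dimension
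\begin{equation}\label{eq:pencil}
 (4-k)+2k=k+4\quad\text{if }a=4,\qquad (k-1)+2(5-k)=9-k\quad\text{if }a=3 .
\end{equation}
Transposition gives an index $l$ and the same description of the pairs $(Y^-,Z^-)$, with $(l,b)$ in place of $(k,a)$ and with the direction of the maps reversed.

\smallskip
\emph{Suppose first that $\min(a,b)=3$.} We may assume $a=3$. Inequality (\ref{eq:B}) gives $\delta\ge6$ for $n_2\ge5$. Inequality (\ref{eq:A}) gives
\[
 \delta\ge10-2n_2+\gamma+\omega,
\]
which suffices for $n_2\le2$. Let $n_2\in\{3,4\}$. If $k=3$, then $d\le6+8$ by (\ref{eq:pencil}), and (\ref{eq:B}) gives $\delta\ge3+n_2\ge6$. If $k\le2$, then either $\lambda_1\ge4$ and $\lambda_3=2$, or $\lambda=(4,3,3,2,2)$ and $k=1$. In both cases $G$ contains $1$ and two indices with $\lambda_i=2$. Hence $\gamma\ge2$ and $\omega\ge2$, and again $\delta\ge6$.

\smallskip
\emph{Suppose finally that $a=b=4$.} Now $\zeta=0$. If $n_2\le3$, then $\lambda_4=\lambda_5=2$, so $\omega\ge1$ and (\ref{eq:A}) gives $\delta\ge8$. By (\ref{eq:B}) and (\ref{eq:pencil}),
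\[
 \delta\ge9-k-l+\min(n_2,7).
\]
We are therefore done unless $4\le n_2\le6$ and $k+l\ge n_2+2$. If $k\ne l$, or if $k=l$ and $\lambda_k\ge4$, then $n_2\ge k+l$. So we may assume
\[
 k=l\in\{3,4\},\qquad \lambda_k=3,\qquad\lambda_{k+1}=2 .
\]
Let $\alpha$ be the block of $Y^+$ from the parts of size $3$ to those of size $2$, and let $\beta$ be the block of $Y^-$ in the opposite direction. We show that
\begin{equation}\label{eq:ba}
 \beta\alpha=0\quad\text{on }F.
\end{equation}
Grade $M$ by $\deg X^je_i=2j-\lambda_i$. Then $X$ has degree $2$, and $\varphi_{ji}$ has degree $|\lambda_j-\lambda_i|$. Since $Y\in\fr$, we can write $Y=Y_1+Y_2+\cdots$ with $Y_j$ of degree $j$. The closure of the class of $X$ is a cone, and it contains $X+t\tau Y$ for all scalars $t,\tau$. Conjugating by the grading and dividing by $\tau^2$, we see that it contains $X+tY_1+t\tau Y_2+\cdots$, and hence $X+tY_1$.

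Let $M'$ be the sum of the $K[X]e_i$ with $\lambda_i\le3$. Because $k=l$, the map $Y_1$ consists of $\alpha$ and $\beta$ alone; it preserves $M'$ and kills the other summands. The rank of $(X+tY_1)^3$ cannot exceed that of $X^3$, so $(X+tY_1)^3=0$ on $M'$. The coefficient of $t^2$ gives $XY_1^2=0$ on $M'$, and this is (\ref{eq:ba}).

If $k=3$, then $n_2=4$. Equation (\ref{eq:ba}) is not satisfied identically on the product of the two irreducible sets in (\ref{eq:pencil}), so $d\le13$. If $k=4$, then $\alpha$ is a row and $\beta$ is a column. Since $F$ is irreducible, one of them vanishes identically on $F$, for $Z$ as well as for $Y$. As $n_2\le6$, at least two parts of $\lambda$ equal $3$, so $d\le16-4$. In both cases (\ref{eq:B}) gives $\delta\ge8$.
\end{proof}

\section{Smoothability}\label{sec:main}

We can now compare the two bounds for the deficit.

\begin{thm}\label{thm:main}
Let $X,Y,Z$ be commuting $n\times n$ matrices over an algebraically closed field of characteristic $0$. If every eigenspace of $X$ has dimension at most $5$, then $(X,Y,Z)$ is a limit of simultaneously diagonalizable triples.
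\end{thm}

\begin{proof}
The hypothesis is an open condition, and it passes to duals and quotients of $M$. Suppose the theorem fails, and take $n$ least; clearly $n\ge2$. Then $C(n)$ has a component $\cC\ne P(n)$ whose general member $M$ satisfies the hypothesis and is not smoothable. If $M$ were supported at more than one point, it would be a direct sum of smaller modules satisfying the hypothesis, and so would be smoothable. Thus $M$ is supported at one point. Being a component, $\cC$ is stable under $\GL_n$, $\GL_3$ and scalar translations. It therefore consists of the translates of a nilpotent family $\cN$ with $p\le5$.

Neither $M$ nor $M^*$ is cyclic over $K[X,Y]$, so $s,s^*\ge2$. By minimality, all proper quotients of $M$ and of $M^*$ are smoothable. Proposition \ref{prop:jacobi}, applied to $\cN$ and to its transpose, gives
\[
 \delta<\min(\theta(a,p),\theta(b,p)).
\]
This contradicts Proposition \ref{prop:five}.
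\end{proof}

\begin{cor}\label{cor:geom}
A commuting triple is smoothable if the algebra $K[X,Y,Z]$ contains a $5$-regular matrix. In particular, a finite subscheme of $\mathbb{A}^3$ is smoothable if, through each of its points, there is a surface that meets it at that point in length at most $5$.
\end{cor}

\begin{proof}
If $W\in K[X,Y,Z]$ is $5$-regular, then so is $X+tW$ for general $t$. Apply the theorem to $(X+tW,Y,Z)$ and let $t$ tend to $0$. For the second assertion, apply the first to the multiplication matrices of each local ring of the subscheme, with $W$ given by the equation of the surface. Cyclicity is an open condition, so the nearby diagonalizable triples define reduced subschemes.
\end{proof}

\begin{thm}\label{thm:two}
A commuting triple $(X,Y,Z)$ is smoothable if $K^n$ is generated by two vectors as a $K[X,Y]$-module.
\end{thm}

\begin{proof}
This hypothesis is also open and passes to quotients. As above, a counterexample of least size gives a nilpotent family with $s=2$ and $\delta<\theta(b,p)\le2p$. By Theorem \ref{thm:main}, $p\ge6$. The general $X$ and $Y$ both have rank $n-p$, so $2=s\ge n-2(n-p)$, and hence $n-p\ge2$. Thus $\sigma$ is $1$ or $2$, and Corollary \ref{cor:small} gives $\delta\ge2p$, a contradiction.
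\end{proof}

\begin{exmp}\label{ex:gur}
Some bound on the eigenspaces is needed in Theorem \ref{thm:main}. In our notation, Guralnick's example \cite{Gu} has $m$ parts equal to $3$ and $m$ parts equal to $1$, so $n=4m$. Here $c=6m^2$ and $\dim\fr=4m^2$, while $[\fr,\fr]$ lies in the $m^2$-dimensional space $X^2\fc$. The conjugates of the commuting triples with $Y,Z\in\fr$, together with their scalar translates, form a set of dimension at least
\[
 (16m^2-6m^2)+(8m^2-m^2)+3=17m^2+3 .
\]
For $m=8$ this exceeds $\dim P(32)$, and $X$ is $16$-regular. The largest $r$ for which (\ref{eq:problem}) holds is therefore at least $5$ and at most $15$.
\end{exmp}

\end{document}
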